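\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FT}{\mathcal T}
\newcommand{\FH}{\mathcal H}
\newcommand{\FS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
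\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Exponentially many commutative semifields in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove that there are more than $3p^{2n/9}/n$ isotopy classes of commutative semifields of order $p^n$ whenever $9\mid n$. To our knowledge, exponential bounds were known only for $4\mid n$, by work of G\"olo\u{g}lu and K\"olsch [Trans. Amer. Math. Soc. \textbf{376} (2023)], and the best bound for odd $n$ was linear in $n$. We also construct a new family of order $p^{4m}$ from skew-Hermitian matrices. It increases the G\"olo\u{g}lu--K\"olsch bound, by a term of lower order, whenever that bound is non-zero. Both results come from a complete solution of the isotopy problem for two families defined by semilinear maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_{p^n}$ be the number of isotopy classes of commutative semifields of odd order $p^n$. We prove that
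\begin{equation}\label{eq:nine}
N_{p^n}>\frac{3}{n}\,p^{2n/9}\qquad\text{whenever } 9\mid n .
\end{equation}
This is one term of a bound that holds for all $n$. Write $\sigma(n)$ for the largest odd divisor of $n$, $\varphi$ for Euler's function, and $\Lambda_c(n)$ for the set of odd integers $\ell\ge3$ with $c\ell\mid n$. Then
\begin{equation}\label{eq:main}
N_{p^n}\ \ge\ G(p,n)
+\sum_{\ell\in\Lambda_3(n)}\frac{\ell\varphi(\ell)}{2n}\Big(p^{\frac{2n}{3\ell}}+p^{\frac{n}{3\ell}}\Big)
+\sum_{\ell\in\Lambda_4(n)}\frac{\ell\varphi(\ell)}{2n}\Big(p^{\frac{n}{4\ell}}+1\Big),
\end{equation}
where
\[
G(p,n)=\frac{(\sigma(n)-1)(p^{n/4}-1)}{2n}\ \text{ if } 4\mid n,\qquad G(p,n)=0\ \text{ otherwise.}
\]

The inequality $N_{p^n}\ge G(p,n)$ is the main theorem of G\"olo\u{g}lu and K\"olsch \cite{GK}. It answered the question, highlighted by Pott \cite[p.~180]{Pott}, whether $N_{p^n}$ is bounded by a polynomial in $n$. It gives no information when $4\nmid n$. For such $n$ the best bounds we are aware of are quadratic in $n$ if $n$ is even, by Zhou and Pott \cite{ZP}, and linear in $n$ if $n$ is odd (see \cite[Section 1]{GK}). In characteristic two, much larger numbers were obtained by Kantor \cite{Kantor}.

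For $9\mid n$ and $4\nmid n$, Eq.~\eqref{eq:nine} thus replaces a polynomial bound by an exponential one. More generally, Eq.~\eqref{eq:main} gives exponential growth along the multiples of $3\ell$ for each fixed odd $\ell\ge3$. Whenever $G(p,n)>0$, the set $\Lambda_4(n)$ is non-empty, so our bound is strictly larger than $G(p,n)$. In that case the gain is of lower order: we do not improve the exponent $n/4$.

The two sums in Eq.~\eqref{eq:main} come from two families, which we call $\FT$ and $\FH$. Family $\FT$ is, in different coordinates, the family found recently by G\"olo\u{g}lu and K\"olsch in \cite{GK26}. They prove that it contains new semifields, but we know of no count of its isotopy classes. Family $\FH$ is new, and extends the binomials of order $p^{4m}$ of Bierbrauer \cite{Bierbrauer}. We write both families in the form $v\mapsto[v,Tv]$, where the bracket is alternating and $T$ is an irreducible semilinear map. We then show that the isotopy class determines $T$ up to conjugation, scaling and inversion.

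Two ideas are borrowed. Irreducible semilinear maps have been used to parametrize and count the cyclic semifields \cite{KL,LS,SZ}. Studying a semifield after extension of scalars is the approach of Menichetti \cite{Menichetti}, and Nagy and Zhou \cite{NZ} use ranks of multiplication maps in such an extension as isotopy invariants. We use the vectors of smallest rank to recover the field over which $T$ is semilinear.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:setting} defines the families and locates known semifields in them, and Section~\ref{sec:planar} proves the semifield property (Theorem~\ref{thm:planar}). Section~\ref{sec:method} shows that all isotopisms are semilinear (Theorem~\ref{thm:semilinear}). In Section~\ref{sec:count} we determine the isotopisms (Theorem~\ref{thm:isotopisms}) and the exact number of classes (Corollary~\ref{cor:count}). The nuclei are found in Section~\ref{sec:nuclei}. Section~\ref{sec:comparison} separates our families from that of \cite{GK} and completes the proof of Eq.~\eqref{eq:main} (Corollary~\ref{cor:main}).

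\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is an odd prime. Let $V,W$ be $\F_p$-vector spaces of dimension $n$. A \textbf{pre-semifield} of order $p^n$ is an $\F_p$-bilinear map $\ast\colon V\times V\to W$ such that $u\ast v\neq0$ for all non-zero $u,v$. An \textbf{isotopism} from $\ast$ to $\ast'$ is a triple $(N,L,M)$ of additive bijections with
\[
N(u\ast v)=L(u)\ast' M(v).
\]
It is an \textbf{autotopism} if $\ast=\ast'$. By Kaplansky's trick, a commutative pre-semifield is isotopic to a commutative \textbf{semifield}, that is, one with $V=W$ and an identity element. So it suffices to count commutative pre-semifields. A quadratic map $F\colon V\to W$ is \textbf{planar} if its \textbf{polarization} $F(u+v)-F(u)-F(v)$ is a pre-semifield.

For even $n$, a planar map of $\F_{p^{n/2}}^2$ is \textbf{biprojective} if each of its two components has the form $ax^{q+1}+bx^qy+cxy^q+dy^{q+1}$, where $q$ is a power of $p$ that may depend on the component. The same word is used for its pre-semifield.

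\begin{theorem}[{\cite[Lemma 5.5 and Corollary 6.4]{GK}}]\label{thm:GK}
\leavevmode
\begin{enumerate}[(i)]
\item A biprojective pre-semifield of order $p^n$ has an autotopism $(N,L,M)$ in which $L$ has order $p^{n/2}-1$.
\item For $4\mid n$ there is a family $\FS$ of biprojective commutative pre-semifields of order $p^n$ with at least $G(p,n)$ isotopy classes.
\end{enumerate}
\end{theorem}

Let $\K$ be a finite field and let $\rho$ be an automorphism of $\K$ of order $e$ with fixed field $\F_{p^t}$. A \textbf{$\rho$-semilinear} bijection of $\K^d$ is a map $T\colon v\mapsto Cv^\rho$ with $C\in\GL(d,\K)$. We call $\rho$ its companion automorphism. The semilinear bijections of a $\K$-space $V$ form the group $\GammaL(V)$. The map $T$ is \textbf{irreducible} if $0$ and $\K^d$ are its only invariant $\K$-subspaces. The power $T^e$ is $\K$-linear, and we write $\chi_T$ for its characteristic polynomial. The following is well known; see \cite{Dempwolff,LS}.

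\begin{theorem}\label{thm:irreducible}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item The map $T\mapsto\chi_T$ induces a bijection from the $\GL(d,\K)$-conjugacy classes of irreducible $\rho$-semilinear bijections of $\K^d$ to the monic irreducible polynomials of degree $d$ over $\F_{p^t}$.
\item The $\K$-linear maps that commute with an irreducible $T$ form a field of order $p^{dt}$.
\end{enumerate}
\end{theorem}

\section{Planar mappings from semilinear maps}\label{sec:setting}

We treat two cases side by side. In both, $\L=\F_{p^m}$ is a subfield of a field $\K$, and $V=\K^d$ consists of column vectors. For $x\in\K$ we put $\bar x=x^{p^m}$.

\begin{itemize}
\item \textbf{Case $\FT$.} Here $\K=\L$, $d=3$ and $n=3m$. We take $W=\bigwedge^2_{\L}V$ and $[u,v]=u\wedge v$.
\item \textbf{Case $\FH$.} Here $\K=\F_{p^{2m}}$, $d=2$ and $n=4m$. We take for $W$ the $2\times2$ matrices $X$ over $\K$ with $\bar X^{\top}=-X$, and $[u,v]=u\bar v^{\top}-v\bar u^{\top}$.
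\end{itemize}
In each case $W$ is an $\L$-space with $p^n$ elements.

\begin{lemma}\label{lem:bracket}
\leavevmode
\begin{enumerate}[(i)]
\item The bracket is $\L$-bilinear and alternating, its values span $W$, and $[\lambda u,v]=[u,\bar\lambda v]$ for $\lambda\in\K$.
\item If $u\ne0$ and $[u,v]=0$, then $v\in\L u$.
\item For $g\in\GammaL(V)$ there is an additive bijection $\hat g$ of $W$ with $\hat g[u,v]=[gu,gv]$.
\item Any map $V\times V\to W'$ with the properties in (i), where $|W'|=p^n$, is the bracket followed by an $\L$-linear bijection.
\end{enumerate}
\end{lemma}
\begin{proof}
In Case $\FT$ these are standard properties of the exterior square. Consider Case $\FH$. Let $e_1,e_2$ be the standard basis and let $\xi\in\K\setminus\L$. The matrices
\[
[e_1,\xi e_1],\quad [e_2,\xi e_2],\quad [e_1,e_2],\quad [e_1,\xi e_2]
\]
form an $\L$-basis of $W$, and the rest of (i) is clear. The identities in (i) suffice to expand every $[u,v]$ in terms of these four values, which gives (iv). If $u\bar v^\top=v\bar u^\top$ and $u\ne0$, then $v=\lambda u$ for some $\lambda\in\K$, and then $\lambda=\bar\lambda$. This is (ii). For (iii), if $gv=Av^\alpha$, take $\hat g(X)=AX^\alpha\bar A^\top$.
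\end{proof}

\begin{notation}\label{not:main}
\leavevmode
\begin{itemize}
\item $\theta\colon x\mapsto x^{p^k}$ is an automorphism of $\K$ of odd order $\ell\ge3$, and $t=m/\ell$.
\item $\rho$ is the automorphism $x\mapsto\bar x^{\theta}$. Its order $e$ is $\ell$ in Case $\FT$ and $2\ell$ in Case $\FH$.
\item $\E$ is the fixed field of $\theta$. It is $\F_{p^t}$ in Case $\FT$ and $\F_{p^{2t}}$ in Case $\FH$.
\item $\D=\E\cap\L=\F_{p^t}$ is the fixed field of $\rho$, and $\Nm$ is the norm from $\K$ to $\D$.
\end{itemize}
\end{notation}

We call a $\rho$-semilinear bijection $T\colon v\mapsto Cv^\rho$ of $V$ \textbf{admissible} for $\theta$ if it is irreducible and, in Case $\FH$, $\det C$ is a non-square in $\K$. The last condition does not depend on the basis. For admissible $T$ put
\[
F_T(v)=[v,Tv],\qquad u\ast_Tv=[u,Tv]+[v,Tu].
\]
We denote this multiplication, the polarization of $F_T$, by $\P_T$. \textbf{Family $\FT$} and \textbf{Family $\FH$} consist of all $\P_T$ in the respective case. Table~\ref{table} summarizes what we prove about them. We first identify the members that were known.

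\begin{table}[ht]
\centering
{\small\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Family}&\textbf{Planar mapping}&$n$&\textbf{Nuclei (left, middle)}&\textbf{Count for given $\ell$}&\textbf{Found in}\\
\hline
$\FT$&$v\wedge Tv$&$3\ell t$&$(p^t,p^t)$&$\ge\varphi(\ell)\frac{p^{2t}+p^t}{6t}$&\cite{GK26}\\
\hline
$\FH$&$v\,\overline{Tv}^{\top}-(Tv)\,\bar v^{\top}$&$4\ell t$&$(p^t,p^{2t})$&$\ge\varphi(\ell)\frac{p^{t}+1}{8t}$&Theorem~\ref{thm:planar}\\
\hline
\end{tabular}}
\medskip
\caption{The two families of commutative semifields of order $p^n$}\label{table}
\end{table}

\subsection{The trivariate semifields of G\"olo\u{g}lu and K\"olsch}
The family in \cite{GK26} consists of those maps $(F_1,F_2,F_3)$ of $\L^3$ that are planar, where
\begin{align*}
F_1&=x^{\theta+1}+ay^\theta z+bx^\theta y+cx^\theta z,\\
F_2&=ay^{\theta+1}+z^\theta x+bz^\theta y+cx^\theta y,\\
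F_3&=z^{\theta+1}-x^\theta y .
\end{align*}
Put $v=(x+by+cz,\,y,\,z)$ and $Tv=(ay^\theta,-z^\theta,-x^\theta)$. The cross product $v\times Tv$ equals $(F_3,F_1,-F_2-cF_3)$. It is not planar if $T$ has an invariant line or plane, so these maps lie in Family $\FT$. Conversely, let $T$ be irreducible and $w\neq0$. Choose $c$ so that $T^3w-c^{\theta^2}T^2w\in\langle w,Tw\rangle$. Then $T$ has the above shape in the basis $w,\ T^2w-c^\theta Tw,\ -Tw$.

\subsection{The Zha--Kyureghyan--Wang binomials $\mathcal{ZKW}$}\label{sec:ZKW}
Let $Q=p^m$, $q=p^j$ and $t=\gcd(m,j)$, where $\ell=m/t$ is odd and $3\mid(m+j)/t$. Note that this forces $3\nmid\ell$. For a primitive element $a$ of $\F_{Q^3}$, the map $x^{q+1}-a^{Q-1}x^{qQ+Q^2}$ is planar \cite{ZKW}. It equals $a^{-1}[x,Tx]$ for
\[
[x,y]=xy^{Q^2}-x^{Q^2}y,\qquad Tx=a^Qx^{qQ}.
\]
The values of this bracket span $\F_{Q^3}$ by planarity, so Lemma~\ref{lem:bracket}~(iv) applies. Hence the binomial lies in Family $\FT$ if $\ell>1$, with $\theta\colon x\mapsto x^q$. Since $\gcd(3m,m+j)=3t$, the map $T^\ell$ is multiplication by the norm of $a^Q$ to $\F_{p^{3t}}$. This norm is therefore a root of $\chi_T$.

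\subsection{Bierbrauer's binomials $\mathcal B_4$}\label{sec:B4}
Let $Q=p^m$ and $q=p^j$ be congruent to $1$ modulo $4$, and suppose that $\theta\colon x\mapsto x^q$ has odd order on $\K=\F_{Q^2}$. For a primitive element $a$ of $\F_{Q^4}$, the map $x^{q+1}-a^{Q-1}x^{qQ+Q^3}$ is planar \cite{Bierbrauer}. It equals $a^{-1}[x,Tx]$ for
\[
[x,y]=xy^{Q^3}-x^{Q^3}y,\qquad Tx=a^Qx^{qQ},
\]
and Lemma~\ref{lem:bracket}~(iv) applies again. The map $T$ is irreducible, because $Tx/x$ is a non-square in $\F_{Q^4}$ and so does not lie in $\K$. In a $\K$-basis $1,\zeta$ with $\zeta^2\in\K$, its matrix has determinant $a^{Q(1+Q^2)}(\zeta^2)^{(qQ-1)/2}$. This is a non-square in $\K$. So the binomial lies in Family $\FH$ if $\theta\ne\id$.

\section{The commutative semifield families $\FT$ and $\FH$}\label{sec:planar}

Since $\theta$ has odd order, we have
\begin{equation}\label{eq:odd}
x+x^\theta=0\ \Longrightarrow\ x=0 .
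\end{equation}
Case $\FT$ of the next theorem is due to G\"olo\u{g}lu and K\"olsch \cite{GK26}. We include a short proof in our coordinates.

\begin{theorem}\label{thm:planar}
If $T$ is admissible, then $F_T$ is planar.
\end{theorem}
\begin{proof}
\textbf{Case $\FT$.} Suppose that $u\wedge Tv=-v\wedge Tu$ with $u,v\neq0$. By irreducibility, $v,Tv,T^2v$ is a basis. If both sides vanish, then $u\in\langle Tv\rangle$ and $Tu\in\langle v\rangle$, so $T^2v\in\langle v\rangle$, which is false. Hence $\langle u,Tv\rangle=\langle v,Tu\rangle$ is a plane, and it must be $\langle v,Tv\rangle$. Write $u=av+bTv$. Then $Tu=a^\theta Tv+b^\theta T^2v$ lies in this plane, so $b=0$. The equation becomes $(a+a^\theta)\,v\wedge Tv=0$. Now Eq.~\eqref{eq:odd} gives $u=0$, a contradiction.

\textbf{Case $\FH$.} Suppose that $u\mapsto u\ast_Tv$ is not surjective for some $v\ne0$. The form $(H,X)\mapsto\tr(HX)$ on $W$ takes values in $\L$. It is non-degenerate, since $W$ spans all $2\times2$ matrices over $\K$. So there is a non-zero $H\in W$ with
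\[
\Tr_{\L/\F_p}\tr\big(H(u\ast_Tv)\big)=0\qquad\text{for all }u\in V.
\]
Define
\[
\beta(x,y)=\overline{Ty}^{\top}Hx=(y^\theta)^\top\bar C^\top Hx .
\]
This form is linear in $x$ and $\theta$-semilinear in $y$. From $\bar H^\top=-H$ we get $\tr(H[x,Ty])=\beta(x,y)+\overline{\beta(x,y)}$. Replacing $u$ by $\lambda u$, we obtain
\[
0=\Tr_{\K/\F_p}\big(\lambda\beta(u,v)+\lambda^\theta\beta(v,u)\big)
=\Tr_{\K/\F_p}\big(\lambda^\theta(\beta(u,v)^\theta+\beta(v,u))\big)
\]
for all $\lambda\in\K$. Therefore
\begin{equation}\label{eq:radical}
\beta(v,u)=-\beta(u,v)^\theta\qquad\text{for all }u\in V.
\end{equation}
In particular $\beta(v,v)=0$ by Eq.~\eqref{eq:odd}. Let $A$ be an invertible matrix with columns $v,w$. The Gram determinant of $\beta$ in this basis is
\[
(\det A)^{\theta+1}\;\overline{\det C}\;\det H=-\beta(v,w)\beta(w,v)=\beta(w,v)^{\theta+1}.
\]
Every $(\theta+1)$-st power is a square in $\K$, and so is $\det H\in\L$. Since $\det C$ is a non-square, we must have $\det H=0$ and $\beta(w,v)=0$.

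It follows that $\beta(u,v)=0$ for all $u$, which means $H(Tv)=0$. By Eq.~\eqref{eq:radical} also $\beta(v,u)=0$ for all $u$, which means $Hv=0$. The kernel of $H$ is a line, so $Tv\in\K v$. This contradicts irreducibility.
\end{proof}

\section{A method to determine isotopy}\label{sec:method}

An isotopism is only assumed to be additive. In this section we show that its components $L$ and $M$ are semilinear over $\K$.

In \cite{GK} the corresponding step rests on the scalar autotopisms containing a Sylow subgroup of the autotopism group, for a primitive prime divisor of the order of the scalar group. This fails for $\ell=3$ in Family $\FT$, which is the case behind Eq.~\eqref{eq:nine}. There, the maps commuting with $T$ give a further factor $p^{2t}+p^t+1$, and every primitive prime divisor of $p^m-1=p^{3t}-1$ divides it. We use extension of scalars instead.

\subsection{Extension of scalars}

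\begin{notation}
\leavevmode
\begin{itemize}
\item $\Omega$ is an algebraic closure of $\K$, and $s=[\K:\F_p]$. Thus $s\in\{m,2m\}$.
\item $V_\Omega=V\otimes_{\F_p}\Omega$ and $W_\Omega=W\otimes_{\F_p}\Omega$. Additive and biadditive maps, including $T$ and the bracket, are extended $\Omega$-linearly and keep their names.
\item For $i\in\Z/s\Z$, $V_i$ is the subspace of $V_\Omega$ on which the extension of $v\mapsto\lambda v$ acts as the scalar $\lambda^{p^i}$, for every $\lambda\in\K$. Then $V_\Omega=\bigoplus_iV_i$ and $\dim V_i=d$. A vector is \textbf{pure} if it lies in some $V_i$.
\item For $i\in\Z/m\Z$, we put $U_i=V_i+V_{i+m}$ and $W_i=[U_i,U_i]$. In Case $\FT$ we have $U_i=V_i$.
\item $v_i$ is the component of $v\in V_\Omega$ in $U_i$.
\end{itemize}
\end{notation}

The residue $k$ has order $\ell$ both modulo $s$ and modulo $m$. A $\K$-linear map of $V$ with matrix $A$ preserves every $V_i$. In a suitable basis of $V_i$, its matrix is obtained by raising the entries of $A$ to the power $p^i$.

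\begin{lemma}\label{lem:split}
\leavevmode
\begin{enumerate}[(i)]
\item $[V_i,V_j]=0$ unless $j=i+m$, and $W_\Omega=\bigoplus_{i\in\Z/m\Z}W_i$. The bracket identifies $W_i$ with $\bigwedge^2V_i$ in Case $\FT$, and with $V_i\otimes V_{i+m}$ in Case $\FH$.
\item If $0\neq x\in U_i$, then $\dim[x,U_i]\ge2$, with equality exactly when $x$ is pure. If $x$ is pure and $x'\in U_i$ satisfies $[x',U_i]\subseteq[x,U_i]$, then $x'\in\Omega x$.
\item $TV_{i+k}=V_{i+m}$. We have $V_i\ast_TV_j\neq0$ exactly when $j-i=\pm k$, and
\begin{equation}\label{eq:edge}
u\ast_Tv=[u,Tv]\qquad(u\in V_i,\ v\in V_{i+k}).
\end{equation}
\item For $u\in U_j$ and $v\in V_\Omega$,
\begin{equation}\label{eq:local}
u\ast_Tv=[u,Tv_{j+k}]+[v_{j-k},Tu]\in W_j\oplus W_{j-k}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim follows from $[\lambda u,v]=[u,\bar\lambda v]$. So $W_i$ is a quotient of $\bigwedge^2V_i$, respectively of $V_i\otimes V_{i+m}$, and this space has dimension $n/m$. The $m$ spaces $W_i$ span $W_\Omega$, which has dimension $n$. The remaining claims follow.

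(ii) In Case $\FT$ we have $[x,U_i]=x\wedge V_i$. In Case $\FH$, write $x=x^++x^-$ with $x^+\in V_i$ and $x^-\in V_{i+m}$. Then $[x,U_i]=x^+\otimes V_{i+m}+V_i\otimes x^-$. Both claims can be read off from these descriptions.

(iii) and (iv) The identity $T(\lambda v)=\lambda^{p^{k+m}}Tv$ gives $TV_{j}=V_{j-k-m}$. Now use (i), together with $2m\equiv0\pmod s$ and $k\not\equiv-k\pmod m$.
\end{proof}

The key point is that the spaces $V_i$ can be recognized from the multiplication alone. Put
\[
X_T=\{v\in V_\Omega:\ \dim(V_\Omega\ast_Tv)\le4\}.
\]

\begin{lemma}\label{lem:rank}
The subspaces of $V_\Omega$ of dimension at least $d$ that are contained in $X_T$ are exactly the $V_i$.
\end{lemma}
\begin{proof}
We write $\ast$ for $\ast_T$. By Eq.~\eqref{eq:local} and Lemma~\ref{lem:split}~(ii), every pure vector lies in $X_T$.

Conversely, let $v\in X_T$ and $v_i\neq0$. Let $\pi$ be the projection of $W_\Omega$ onto $W_i\oplus W_{i-k}$. By Eq.~\eqref{eq:local},
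\[
\pi(u\ast v)=[v_i,Tu]\quad(u\in U_{i+k}),\qquad
\pi(u\ast v)=[u,Tv_i]\quad(u\in U_{i-k}).
\]
So $\pi(V_\Omega\ast v)$ contains $[v_i,U_i]\oplus[U_{i-k},Tv_i]$, which has dimension at least $4$. We conclude that $v_i$ is pure, that $\pi$ is injective on $V_\Omega\ast v$, and that
\begin{equation}\label{eq:image}
\pi(V_\Omega\ast v)=[v_i,U_i]\oplus[U_{i-k},Tv_i].
\end{equation}

Put $I=\{i-k,i,i+k\}$. If $j\notin I$, then $\pi(U_j\ast v)=0$, hence $U_j\ast v=0$, and hence $v_{j+k}=v_{j-k}=0$ by Eq.~\eqref{eq:local}. So if $v_h\ne0$ for some $h\ne i$, then both $h+k$ and $h-k$ lie in $I$. This means
\[
h-i\in\{-2k,-k\}\cap\{k,2k\}.
\]
As $k$ has odd order $\ell\geq3$, it follows that $\ell=3$ and $h=i\pm k$.

Suppose now that $v$ is not pure. Then $\ell=3$, and after changing $i$ we may assume that $v_i$ and $v_{i+k}$ are both non-zero. For $u\in U_i$, the $W_i$-component of $u\ast v$ is $[u,Tv_{i+k}]$. So Eq.~\eqref{eq:image} and Lemma~\ref{lem:split}~(ii) give
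\begin{equation}\label{eq:parallel}
Tv_{i+k}\in\Omega v_i .
\end{equation}
Next take $u=Tv_i\in U_{i-k}$. Then $\pi(u\ast v)=[Tv_i,Tv_i]=0$, so $0=u\ast v=[v_{i+k},T^2v_i]$. Applying $\hat T$ and using Eq.~\eqref{eq:parallel}, we get
\begin{equation}\label{eq:eigen}
[v_i,T^3v_i]=0 .
\end{equation}

\textbf{Case $\FH$.} The map $T^3$ interchanges $V_i$ and $V_{i+m}$, and $v_i$ is pure and non-zero. So Eq.~\eqref{eq:eigen} contradicts Lemma~\ref{lem:split}~(i). Thus $X_T$ is the union of the $V_i$. Over an infinite field, a subspace contained in a finite union of subspaces lies in one of them. This proves the lemma in Case $\FH$.

\textbf{Case $\FT$.} Eq.~\eqref{eq:eigen} says that $x=v_i$ is an eigenvector of $T^3$. If $v_{i+2k}\neq0$, then Eq.~\eqref{eq:parallel} also holds with $i+k$ in place of $i$. Hence $v$ lies in the three-dimensional space $Y_x=\langle x,Tx,T^2x\rangle$. Since $\chi_T$ is irreducible over $\D$, the map $T^3$ has three distinct eigenvalues on each $V_i$. So there are finitely many spaces $Y_x$, and it remains to show that none of them is contained in $X_T$.

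Let $x,y,y'$ be a basis of $V_i$ consisting of eigenvectors, with $T^3x=ax$ and $T^3y=by$. Take $w=x+Tx+T^2x$ and $u=c_0y+c_1Ty+c_2T^2y$. Then
\[
u\ast w=(bc_2-ac_0)[x,y]+(c_0-c_1)[Tx,Ty]+(c_1-c_2)[T^2x,T^2y].
\]
The three coefficients are independent linear forms in $c_0,c_1,c_2$, because $a\ne b$. So $V_\Omega\ast w$ contains $[T^jx,T^jy]$ for $j=0,1,2$. In the same way it contains the three vectors $[T^jx,T^jy']$. These six vectors are independent, and so $w\notin X_T$.
\end{proof}

\subsection{Isotopisms are semilinear}

\begin{theorem}\label{thm:semilinear}
Let $\P_T$ and $\P_{T'}$ belong to $\FT\cup\FH$, where $T$ is admissible for $\theta$ and $T'$ for $\theta'$. Let $(N,L,M)$ be an isotopism from $\P_T$ to $\P_{T'}$. Then
\begin{enumerate}[(i)]
\item $\P_T$ and $\P_{T'}$ belong to the same family,
\item $L$ and $M$ lie in $\GammaL(V)$ and have the same companion automorphism,
\item $\theta'\in\{\theta,\theta^{-1}\}$.
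\end{enumerate}
\end{theorem}
\begin{proof}
The isotopism extends to $\Omega$. Both multiplications are commutative, so $L(X_T)=M(X_T)=X_{T'}$. By Lemma~\ref{lem:rank}, the largest dimension of a subspace in $X_T$ is $d$. This gives (i). By the same lemma, $L$ and $M$ permute the $V_i$.

The map $v\otimes\omega\mapsto v\otimes\omega^p$ commutes with $L$ and $M$, and it sends $V_i$ to $V_{i+1}$. So there are $a,b\in\Z/s\Z$ with $LV_i=V_{i+a}$ and $MV_i=V_{i+b}$ for all $i$. This says that $L(\lambda^{p^a}v)=\lambda L(v)$ and $M(\lambda^{p^b}v)=\lambda M(v)$ for $\lambda\in\K$ and $v\in V$.

Let $\theta'$ be $x\mapsto x^{p^{k'}}$. Lemma~\ref{lem:split}~(iii) gives
\[
\{b-a+k,\ b-a-k\}=\{k',-k'\}\qquad\text{in }\Z/s\Z .
\]
Adding the two elements on each side yields $2(b-a)=0$. But $b-a=\pm k'-k$ has odd order. Hence $a=b$ and $k'=\pm k$.
\end{proof}

\section{Isotopisms within the Families $\FT$ and $\FH$}\label{sec:count}

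We first list the evident isotopisms.

\begin{lemma}\label{lem:evident}
Let $T$ be admissible for $\theta$, and let $g\in\GammaL(V)$ and $\nu\in\K^\times$. Then $gTg^{-1}$ and $\nu T$ are admissible for $\theta$, and $T^{-1}$ is admissible for $\theta^{-1}$. Moreover,
\begin{enumerate}[(i)]
\item $(\hat g,g,g)$ is an isotopism from $\P_T$ to $\P_{gTg^{-1}}$,
\item $(-\hat T,\id,\id)$ is an isotopism from $\P_{T^{-1}}$ to $\P_T$,
\item $u\ast_{\mu T}v=\mu(u\ast_Tv)$ for $\mu\in\L^\times$, and $u\ast_{\bar\lambda T}v=u\ast_T(\lambda v)$ for $\lambda\in\E^\times$,
\item $\P_{\nu T}$ is isotopic to $\P_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three operations preserve irreducibility and the quadratic character of the determinant. Parts (i)--(iii) follow directly from Lemma~\ref{lem:bracket}, using $\lambda^\rho=\bar\lambda$ for $\lambda\in\E$.

In Case $\FT$, part (iv) is contained in (iii). In Case $\FH$, $\Nm$ maps $\L^\times$ onto the squares of $\D^\times$. A non-square of $\E$ stays a non-square in $\K$, since $[\K:\E]$ is odd, so its norm is a non-square. Thus $\Nm(\L^\times\E^\times)=\D^\times$. By Hilbert's Theorem 90 we can write $\nu=\mu\bar\lambda c^{\rho-1}$ with $\mu\in\L^\times$, $\lambda\in\E^\times$ and $c\in\K^\times$. As $c^{\rho-1}T=c^{-1}Tc$, the claim follows from (i) and (iii).
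\end{proof}

\begin{theorem}\label{thm:isotopisms}
Let $(N,L,M)$ be an isotopism from $\P_T$ to $\P_{T'}$, and let $\epsilon\in\{1,-1\}$ satisfy $\theta'=\theta^{\epsilon}$. Then $L\in\GammaL(V)$, and there are $\lambda\in\E^\times$ and $\mu\in\L^\times$ such that
\[
M(v)=L(\lambda v)\qquad\text{and}\qquad L^{-1}(T')^{\epsilon}L=\mu\bar\lambda^{-1}T .
\]
If $\epsilon=1$, then $N(w)=\hat L(\mu w)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:semilinear}, the map $A=L^{-1}M$ is $\K$-linear and $S=L^{-1}(T')^\epsilon L$ is admissible for $\theta$. Composing with the isotopisms of Lemma~\ref{lem:evident}~(i) and (ii), we obtain an additive bijection $N_1$ with
\[
N_1(u\ast_Tv)=u\ast_S(Av).
\]
If $\epsilon=1$, then $N_1=\hat L^{-1}N$.

The left side is symmetric in $u$ and $v$, so $u\ast_S(Av)=(Au)\ast_Sv$. By Eq.~\eqref{eq:edge},
\begin{equation}\label{eq:A}
[u,SAv]=[Au,Sv]\qquad(u\in V_0,\ v\in V_k).
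\end{equation}
Letting $v$ vary gives $[u,U_0]=[Au,U_0]$. By Lemma~\ref{lem:split}~(ii), $Au\in\Omega u$ for all $u\in V_0$. Hence $A$ is multiplication by some $\lambda\in\K^\times$, and Eq.~\eqref{eq:A} becomes $\lambda^\theta=\lambda$.

By Lemma~\ref{lem:evident}~(iii) we now have $N_1(u\ast_Tv)=u\ast_{\bar\lambda S}v$. The map $B=\bar\lambda ST^{-1}$ is $\K$-linear, and Eq.~\eqref{eq:edge} gives
\[
N_1[u,y]=[u,By]\qquad(u\in V_i,\ y\in V_{i+m}).
\]
For all other pairs of pure vectors both sides vanish. So the identity holds for all $u,y$. Taking $y=u\in V$, we find $Bu\in\L u$ by Lemma~\ref{lem:bracket}~(ii). Therefore $B$ is multiplication by some $\mu\in\L^\times$, and so is $N_1$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $T$ and $T'$ be admissible for the same $\theta$, and let $\tau,\tau'\in\F_{p^{dt}}$ be roots of $\chi_T$ and $\chi_{T'}$. Then $\P_T$ and $\P_{T'}$ are isotopic if and only if $\tau'\in\tau^{p^j}\D^\times$ for some $j$.

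The roots that occur are all elements of $\F_{p^{3t}}\setminus\D$ in Case $\FT$, and all non-squares of $\F_{p^{2t}}$ in Case $\FH$.
\end{corollary}
\begin{proof}
Since $\theta\neq\theta^{-1}$, Theorem~\ref{thm:isotopisms} and Lemma~\ref{lem:evident} show that $\P_T$ and $\P_{T'}$ are isotopic exactly when $T'=g(\nu T)g^{-1}$ for some $g\in\GammaL(V)$ and $\nu\in\K^\times$. We have $(\nu T)^e=\Nm(\nu)T^e$, and $\Nm$ is surjective. Conjugation by $g$ applies the companion automorphism of $g$ to the coefficients of the characteristic polynomial. The criterion now follows from Theorem~\ref{thm:irreducible}~(i).

By that theorem, the roots belonging to irreducible maps are the elements of $\F_{p^{dt}}\setminus\D$. In Case $\FH$ we have $\Nm(\det C)=\det T^e=\tau^{p^t+1}$. An element of a finite field is a square exactly when its norm to a subfield is a square there. So $\det C$ is a non-square exactly when $\tau$ is a non-square in $\F_{p^{2t}}$, and no such $\tau$ lies in $\D$.
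\end{proof}

Let $o_\FT(t)$ be the number of orbits of $x\mapsto px$ on the non-zero residues modulo $p^{2t}+p^t+1$. Let $o_\FH(t)$ be the number of its orbits on the odd residues modulo $p^t+1$.

\begin{corollary}\label{cor:count}
The numbers of isotopy classes of order $p^n$ in Families $\FT$ and $\FH$ are
\begin{align*}
N_\FT(p,n)&=\sum_{\ell\in\Lambda_3(n)}\frac{\varphi(\ell)}2\,o_\FT\Big(\frac n{3\ell}\Big)
\ \ge\ \sum_{\ell\in\Lambda_3(n)}\frac{\ell\varphi(\ell)}{2n}\Big(p^{\frac{2n}{3\ell}}+p^{\frac{n}{3\ell}}\Big),\\
N_\FH(p,n)&=\sum_{\ell\in\Lambda_4(n)}\frac{\varphi(\ell)}2\,o_\FH\Big(\frac n{4\ell}\Big)
\ \ge\ \sum_{\ell\in\Lambda_4(n)}\frac{\ell\varphi(\ell)}{2n}\Big(p^{\frac{n}{4\ell}}+1\Big).
\end{align*}
\end{corollary}
\begin{proof}
For each odd divisor $\ell\ge3$ of $m$ there are $\varphi(\ell)/2$ pairs $\{\theta,\theta^{-1}\}$ of automorphisms of order $\ell$. Different pairs give different classes by Theorem~\ref{thm:semilinear}. The two members of a pair give the same classes by Lemma~\ref{lem:evident}~(ii). The group $\F_{p^{dt}}^\times/\D^\times$ is cyclic, of order $p^{2t}+p^t+1$ for $d=3$ and $p^t+1$ for $d=2$. So Corollary~\ref{cor:criterion} gives the two equalities.

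Every orbit has at most $dt$ elements. Hence $o_\FT(t)\ge(p^{2t}+p^t)/(3t)$ and $o_\FH(t)\ge(p^t+1)/(4t)$.
\end{proof}

For example, Family $\FT$ has at least $(p^2+p)/3$ classes of order $p^9$. It has exactly $84+3\cdot4=96$ classes of order $3^{27}$.

\section{The nuclei}\label{sec:nuclei}

By \cite[Theorem 2.2]{MP}, the nuclei of a semifield isotopic to a commutative pre-semifield can be read off from the autotopisms. The non-zero elements of the left nucleus, which equals the right nucleus, correspond to the autotopisms $(N,\id,M)$. Those of the middle nucleus correspond to the autotopisms $(\id,L,M)$. The nuclei of Family $\FT$ are also computed in \cite{GK26}.

\begin{theorem}\label{thm:nuclei}
The left and right nuclei of $\P_T$ are isomorphic to $\D$, and its middle nucleus is isomorphic to $\E$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:isotopisms} with $T'=T$. If $L=\id$, then $\bar\lambda=\mu$, so $M$ and $N$ are both multiplication by $\lambda\in\E\cap\L=\D$. Every $\lambda\in\D^\times$ occurs, since $\ast_T$ is $\D$-bilinear.

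If $N=\id$, then $[Lu,Lv]=\mu^{-1}[u,v]$. For pure $u$ this gives $[Lu,V_\Omega]=[u,V_\Omega]$, so $Lu\in\Omega u$ by Lemma~\ref{lem:split}. Hence $L$ is multiplication by some $c\in\K^\times$, and $M$ is multiplication by $c\lambda$. Eq.~\eqref{eq:edge} with $i=0$ gives $c^{\theta+1}\lambda=1$. So $\theta$ fixes $c^{\theta+1}$, which means that $\theta^2$ fixes $c$. As $\theta$ has odd order, $c\in\E$ and $M=L^{-1}$. Every $c\in\E^\times$ occurs, since $(cu)\ast_Tv=u\ast_T(cv)$ by Lemma~\ref{lem:evident}~(iii).
\end{proof}

\section{Comparison with known families and concluding remarks}\label{sec:comparison}

To add our counts to that of \cite{GK}, we must show that no class is counted twice. For even $n$, the biprojective semifields include Family $\FS$, the finite field, and the commutative semifields of Albert, Dickson, Zhou--Pott and Budaghyan--Helleseth \cite[Table 1]{GK}.

\begin{theorem}\label{thm:distinct}
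No member of $\FT\cup\FH$ is isotopic to a biprojective pre-semifield.
\end{theorem}
\begin{proof}
Suppose that $\P_T$ is isotopic to a biprojective pre-semifield. Then $n$ is even and $n\ge12$. By Zsigmondy's theorem there is a prime $r$ that divides $p^{n/2}-1$ but no $p^j-1$ with $0<j<n/2$. This prime is odd and congruent to $1$ modulo $n/2$, so $r\nmid n$.

Isotopic pre-semifields have conjugate autotopism groups. By Theorem~\ref{thm:GK}~(i), $\P_T$ therefore has an autotopism $(N,L,M)$ in which $L$ has order $r$. By Theorem~\ref{thm:isotopisms}, $L\in\GammaL(V)$ and $L^{-1}TL=\nu T$ with $\nu\in\L^\times\E^\times$. Since $r\nmid n$, the map $L$ is $\K$-linear. Hence $T=L^{-r}TL^r=\nu^rT$.

The fields $\L$ and $\E$ have degree less than $n/2$ over $\F_p$, so $r\nmid|\L^\times\E^\times|$ and $\nu=1$. Thus $L$ commutes with $T$, and Theorem~\ref{thm:irreducible}~(ii) gives $r\mid p^{dt}-1$. This is impossible, because $dt\le n/3$.
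\end{proof}

\begin{corollary}\label{cor:main}
Eq.~\eqref{eq:main} holds for every odd prime $p$ and every $n$. In particular, $N_{p^n}>3p^{2n/9}/n$ whenever $9\mid n$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:semilinear}~(i) and \ref{thm:distinct}, no two of the families $\FS$, $\FT$ and $\FH$ share an isotopy class. Add the bounds of Theorem~\ref{thm:GK}~(ii) and Corollary~\ref{cor:count}. The term $\ell=3$ of the first sum gives Eq.~\eqref{eq:nine}.
\end{proof}

We can also settle two points left open in \cite[Section 8]{GK}: the number of classes in $\mathcal{ZKW}$, and whether $\FS$ meets $\mathcal B_4$.

\begin{proposition}
\leavevmode
\begin{enumerate}[(i)]
\item Let $n=3\ell t$ with $\ell>1$ and $\gcd(\ell,6)=1$. The $\mathcal{ZKW}$ binomials with these values of $\ell$ and $t$ give exactly $\varphi(\ell)\,\varphi(p^{2t}+p^t+1)/(6t)$ isotopy classes.
\item No member of $\mathcal B_4$ is isotopic to a member of $\FS$.
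\end{enumerate}
\end{proposition}
\begin{proof}
(i) By the Chinese remainder theorem, every $\theta$ of order $\ell$ arises in Section~\ref{sec:ZKW}. A surjective homomorphism of finite cyclic groups maps the set of generators onto the set of generators. So, as $a$ varies, $\tau\D^\times$ runs through all generators of $\F_{p^{3t}}^\times/\D^\times$. The order of $p$ modulo $p^{2t}+p^t+1$ divides $3t$ and exceeds $2t$. Hence every orbit of generators has $3t$ elements, and we count as in Corollary~\ref{cor:count}.

(ii) If $\theta\ne\id$, use Section~\ref{sec:B4} and Theorem~\ref{thm:distinct}. If $\theta=\id$, then $(cu)\ast_Tv=u\ast_T(cv)$ for all $c\in\K$, so the middle nucleus has at least $p^{n/2}$ elements. In Family $\FS$ it is smaller, by \cite[Theorem 7.2]{GK}.
\end{proof}

\begin{remark}
Family $\mathcal B_4$ has at most $8\sigma(n)$ classes of order $p^n$ \cite[Section 8]{GK}. Family $\FH$ has more than $3p^{n/12}/n$ classes when $12\mid n$, and it needs no congruence condition on $p^m$. So it is much larger than $\mathcal B_4$.
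\end{remark}

\begin{remark}
Eq.~\eqref{eq:main} gives nothing when $n$ is a power of $2$, or when neither $3$ nor $4$ divides $n$. We do not know whether $N_{p^n}$ grows faster than every polynomial in $n$ along such values, or whether the exponent $n/4$ can be exceeded.
\end{remark}

\end{document}
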